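\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}_\e}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nontangential maximal functions by comparison]{Large-scale nontangential maximal functions by comparison with the homogenized solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-scale $L^p$ estimates of Shen and Zhuge for the Dirichlet, regularity and Neumann problems for $\cL_\e=-\nabla\cdot(A(X/\e)\nabla)$, where $A$ is symmetric, periodic and only measurable. We show that in every bounded Lipschitz domain, and for every $1\le p\le\infty$, the large-scale nontangential maximal function of $\nabla u_\e$ is bounded in $L^p$ by the nontangential maximal function of the gradient of the homogenized solution. The full ranges of $p$, in Lipschitz and in $C^1$ domains, are then inherited from the Laplacian. The comparison follows from the two-scale expansion and one estimate between layers of Whitney cubes.
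\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\cL_\e=-\nabla\cdot(A^\e\nabla)$ with $A^\e(X)=A(X/\e)$ and $0<\e<1$. Throughout, $A$ is a real symmetric measurable matrix such that, almost everywhere,
\begin{align}
&\Lambda^{-1}|\xi|^2\le \xi\cdot A\xi\le\Lambda|\xi|^2 &&\text{for all }\xi\in\R^d,\label{ellipticity}\\
&A(\cdot+Z)=A &&\text{for all }Z\in\Z^d.\label{periodicity}
\end{align}
We study estimates, uniform in $\e$, for solutions of $\cL_\e(u_\e)=0$ with Dirichlet data in $L^p(\partial\Omega)$ or $W^{1,p}(\partial\Omega)$, or with Neumann data in $L^p(\partial\Omega)$.

For H\"older continuous $A$ and $C^{1,\gamma}$ domains, such estimates are due to Avellaneda and Lin \cite{AL87} and to Kenig, Lin and Shen \cite{KLS13}. Lipschitz domains were treated by Kenig and Shen \cite{KS11,KS11b}, following unpublished work of Dahlberg on the Dirichlet problem. If $A$ is only measurable, the classical estimates can fail below the scale $\e$. Shen and Zhuge \cite{SZ26} found that they survive when the nontangential regions are cut off at that scale, with the same ranges of $p$ as for the Laplacian.

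The proof in \cite{SZ26} has several branches. A reverse H\"older inequality for an averaged $\cL_\e$-harmonic measure solves the Dirichlet problem. Applied to difference quotients, this gives the gradient estimates for $p=2$. The range $p<2$ then uses Hardy space atoms and the Green and Neumann functions, and the range $p>2$ uses self-improvement and a real-variable argument. For $C^1$ domains the scheme is run again, starting from large-scale $W^{1,p}$ estimates and $L^p$ Rellich estimates.

The purpose of this paper is to replace these branches by one comparison with the homogenized operator $\cL_0=-\nabla\cdot(\widehat A\nabla)$. Its proof is the same for all exponents and all Lipschitz domains.

\subsection{Statement of main results}
Let $\delta(X)=\dist(X,\partial\Omega)$. Fix a large $\beta=\beta(\Omega)>1$, and for $Q\in\partial\Omega$ put $\Gamma(Q)=\{X\in\Omega:|X-Q|<\beta\delta(X)\}$ and $N(F)(Q)=\sup_{\Gamma(Q)}|F|$. The large-scale quantities of \cite{SZ26} are
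\begin{align*}
N_\e(F)(Q)&=\sup\big\{|F(X)|:X\in\Gamma(Q),\ \delta(X)\ge10\e\big\},\\
\tN(F)(Q)&=\sup\bigg\{\bigg(\fint_{B(X,\delta(X)/2)}|F|^2\bigg)^{1/2}:X\in\Gamma(Q),\ \delta(X)\ge10\e\bigg\},\\
S_\e(f)(Q)&=\sup\big\{|f(P)|:P\in\partial\Omega,\ |P-Q|<\e\big\}.
\end{align*}
The regularity and Neumann problems for constant coefficients are solvable for $1<p<p_0$, where $p_0=p_0(d,\Lambda,\Omega)$; see Theorem \ref{thm.const}. This exponent and its conjugate $p_0'$ satisfy
\[
p_0'<2<p_0\ \text{ if $\Omega$ is Lipschitz},\qquad p_0'=1,\ p_0=\infty\ \text{ if $\Omega$ is $C^1$}.
\]
The next three statements are Theorems 1.1--1.3 of \cite{SZ26}, including their $C^1$ cases. In each of them $u_\e\in H^1(\Omega)$ solves $\cL_\e(u_\e)=0$ weakly in $\Omega$, and $C=C(d,p,\Lambda,\Omega)$.

\begin{theorem}\label{thm.D}
If $u_\e$ has trace $f\in H^{1/2}(\partial\Omega)\cap C(\partial\Omega)$, then
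\[
\|N_\e(u_\e)\|_{L^p(\partial\Omega)}\le C\|S_\e(f)\|_{L^p(\partial\Omega)}\qquad\text{for }p_0'<p\le\infty.
\]
\end{theorem}

\begin{theorem}\label{thm.R}
If $u_\e$ has trace $f\in H^1(\partial\Omega)$, then
\[
\|\tN(\nabla u_\e)\|_{L^p(\partial\Omega)}\le C\|f\|_{W^{1,p}(\partial\Omega)}\qquad\text{for }1<p<p_0.
\]
\end{theorem}

\begin{theorem}\label{thm.N}
If $u_\e$ has conormal derivative $n\cdot A^\e\nabla u_\e=g$, where $g\in L^2(\partial\Omega)$ has mean zero, then
\[
\|\tN(\nabla u_\e)\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)}\qquad\text{for }1<p<p_0.
\]
\end{theorem}

They come from the following comparison, which to our knowledge is new. It has no restriction on $p$ and assumes no solvability for either operator.

\begin{theorem}\label{thm.comp}
Let $\Omega$ be a bounded Lipschitz domain. Suppose that $u_\e,u_0\in H^1(\Omega)$ solve $\cL_\e(u_\e)=0$ and $\cL_0(u_0)=0$ with the same Dirichlet data, or with the same Neumann data. Then
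\[
\|\tN(\nabla u_\e)\|_{L^p(\partial\Omega)}\le C\|N(\nabla u_0)\|_{L^p(\partial\Omega)}\qquad\text{for }1\le p\le\infty,
\]
where $C=C(d,\Lambda,\Omega)$.
\end{theorem}

\subsection{Proof sketch}
Write $u_\e=U-w$, where $U$ is the two-scale expansion of $u_0$, with the corrector cut off near $\partial\Omega$. The maximal function of $\nabla U$ is controlled directly by that of $\nabla u_0$. For $p=2$ the remainder is just as easy. Since $\tN$ sees only balls of radius at least $5\e$,
\[
\|\tN(\nabla w)\|_{L^2(\partial\Omega)}\lesssim\e^{-1/2}\|\nabla w\|_{L^2(\Omega)}\lesssim\|N(\nabla u_0)\|_{L^2(\partial\Omega)}.
\]
The second inequality is the $O(\e^{1/2})$ convergence rate, which Shen \cite{S17} used to prove Rellich estimates.

For other $p$, we use that $\nabla w=TF$, where $T$ is the solution operator for divergence-form data and $F$ has size $\frac{\e}{\e+\delta}|\nabla u_0|$. So it is enough to bound $T$ from one layer of Whitney cubes to another, and to sum geometric series. The $L^1$ bound follows from the De Giorgi--Nash estimate and a local Rellich estimate with zero boundary data. Since $T$ is self-adjoint, the $L^\infty$ bound is its dual, and interpolation gives the rest. The Dirichlet problem is then solved by applying the comparison to $\cL_\e(v_\e)=\mu$, with $\mu$ a bump function.

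Several ingredients are borrowed. The expansion is that of \cite{S17}, also used in \cite[Section 4]{SZ26}, without the smoothing operator. The Rellich estimate is the zero-data case of \cite[Lemmas 3.2 and 3.4]{KS11}. We prove it with the identity of \cite[Lemma 3.1]{KS11}, arranged as in the translation method of Nirenberg and Savar\'e \cite{Sa98}. Duality against a boundary layer estimate is familiar from work on $L^2$ convergence rates \cite{Su13,S17}. Duality and interpolation in Whitney-averaged norms are used in \cite{BM16,BMP26}. That the regularity problem controls the Dirichlet problem with the conjugate exponent is a classical principle \cite{V84,KP93}.

The PDE results that we quote are the existence of correctors, De Giorgi--Nash--Moser theory, and the constant-coefficient theorem. They are stated in Appendix \ref{app}. No uniform regularity theorem from homogenization is used. We do use periodicity in all directions, as assumed in the theorems, whereas the Lipschitz-domain arguments of \cite{KS11,SZ26} need it only in a direction transversal to the boundary.

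\subsection{Notations}
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $d$, $\Lambda$, $\Omega$ and, when Theorem \ref{thm.const} or the maximal theorem is used, on the exponents. We write $a\simeq b$ if $a\lesssim b\lesssim a$.
\item For $P\in\partial\Omega$, $D_R(P)=\Omega\cap B(P,R)$ and $\Delta_R(P)=\partial\Omega\cap B(P,R)$. Also $\Omega_t=\{X\in\Omega:\delta(X)<t\}$.
\item $\|\cdot\|_p$ is the norm of $L^p(\partial\Omega,d\sigma)$, and $\M k(Q)=\sup_{R>0}R^{1-d}\int_{\Delta_R(Q)}|k|\,d\sigma$. We use the standard fact that changing $\beta$ changes $\|N(F)\|_p$ by a bounded factor.
\item $h^\e(X)=h(X/\e)$ for periodic $h$. Repeated indices are summed.
\item We assume $\e\le\diam(\Omega)$, since otherwise $N_\e$ and $\tN$ vanish.
\end{itemize}

\textbf{Organization.} Section \ref{sec.layers} proves the estimate for $T$. Section \ref{sec.RN} deduces Theorems \ref{thm.R}--\ref{thm.comp}, and Section \ref{sec.D} deduces Theorem \ref{thm.D}.

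\section{Estimates between Whitney layers}\label{sec.layers}

Let $V=H^1_0(\Omega)$ for the Dirichlet condition and $V=H^1(\Omega)$ for the Neumann condition. For $F\in L^2(\Omega;\R^d)$ put $TF=\nabla w$, where $w\in V$ solves
\begin{equation}\label{def.T}
\int_\Omega A^\e\nabla w\cdot\nabla\psi=\int_\Omega F\cdot\nabla\psi\qquad\text{for all }\psi\in V.
\end{equation}
The operator $T$ has norm at most $\Lambda$ on $L^2$, and it is self-adjoint because $A$ is symmetric. We call $v\in V$ a \emph{null solution} in a ball $B$ if $\int_\Omega A^\e\nabla v\cdot\nabla\psi=0$ for every $\psi\in V$ that vanishes outside a compact subset of $B$. Thus $w$ is a null solution in any ball where $F$ vanishes.

\subsection{Whitney layers}
Decompose $\Omega$ into dyadic Whitney cubes $I$, with
\[
\diam(I)\le\dist(I,\partial\Omega)\le4\diam(I),
\]
and let $P_I$ be a point of $\partial\Omega$ nearest to $I$. For $t\in2^{\Z}$, the \emph{layer} $\W_t$ is the finite family of cubes of side $t$. All sums over $s$ or $t$ below run over dyadic numbers. Define
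\[
F_I=\bigg(\fint_I|F|^2\bigg)^{1/2},\qquad
[F]_{t,p}=\bigg(\sum_{I\in\W_t}t^{d-1}F_I^p\bigg)^{1/p},\qquad
[F]_{t,\infty}=\max_{I\in\W_t}F_I.
\]
By H\"older's inequality,
\begin{equation}\label{est.holder}
\int_\Omega|F||H|\le\sum_t t\,[F]_{t,p}\,[H]_{t,p'}.
\end{equation}

\begin{lemma}\label{lem.whitney}
Let $1\le p\le\infty$, $F\in L^2(\Omega)$, and $0\le G\in C(\Omega)$.
\begin{enumerate}
\item[(i)] If $F_I\le\sup_IG$ for all $I\in\W_t$, then $[F]_{t,p}\lesssim\|N(G)\|_p$. If this holds in every layer, then also $\|\tN(F)\|_p\lesssim\|N(G)\|_p$.
\item[(ii)] $\|\tN(F)\|_p\lesssim\sum_{t\ge\e/\sqrt d}\,[F]_{t,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^*(Q)$ be the region with aperture $4\beta+3$ in place of $\beta$, and let $\Sigma_I=\{Q\in\partial\Omega:I\subset\Gamma^*(Q)\}$. For $I\in\W_t$ we have $\Delta_t(P_I)\subset\Sigma_I\subset\Delta_{Ct}(P_I)$. So these sets have measure $\simeq t^{d-1}$ and, within one layer, bounded overlap. Hence
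\[
[F]_{t,p}\simeq\|F^*_t\|_p,\qquad\text{where }F_t^*=\max_{I\in\W_t}F_I\one_{\Sigma_I}.
\]
If $X\in\Gamma(Q)$ and $\delta(X)\ge10\e$, the cubes meeting $B(X,\delta(X)/2)$ lie in $\Gamma^*(Q)$. Their sides are $\simeq\delta(X)$ and at least $\e/\sqrt d$. Therefore $\tN(F)\lesssim\sup_{t\ge\e/\sqrt d}F^*_t$, which gives (ii). In (i) we have $F^*_t(Q)\le\sup_{\Gamma^*(Q)}G$, and both claims follow.
\end{proof}

\subsection{A local Rellich estimate}
Since $\Omega$ is Lipschitz, there are $r_0,L>0$ such that for each $P\in\partial\Omega$,
\[
\Omega\cap B(P,4r_0)=\{\rho>0\}\cap B(P,4r_0),
\]
where $\rho$ is $L$-Lipschitz on $\R^d$ and $\rho(X+\tau e)=\rho(X)+\tau$ for some unit vector $e$. The function $\rho$ is the height above the local graph.

\begin{lemma}\label{lem.rellich}
Let $P\in\partial\Omega$ and $0<R\le r_0$. If $v$ is a null solution in $B(P,2R)$, then for all $t>0$,
\[
\int_{D_R(P)\cap\Omega_t}|\nabla v|^2\lesssim\frac{t+\e}{R}\int_{D_{2R}(P)}|\nabla v|^2.
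\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\mathcal E$, and omit the center $P$. Choose $Z\in\e\Z^d$ within distance $\sqrt d\,\e$ of $L(t+\sqrt d\,\e)e$. Then $|Z|\lesssim t+\e$ and
\[
\rho(X+\theta Z)\ge\rho(X)+\theta Lt\qquad\text{for }X\in\R^d,\ \theta\ge0.
\]
We may assume $|Z|\le R/4$, as otherwise the lemma is trivial. Segments $[X,X+Z]$ that start in $D_{2R}$ stay in $\Omega$. Also, since $\rho\le L\delta$ in $D_R$,
\begin{equation}\label{eq.exit}
X-Z\notin\overline\Omega\qquad\text{for }X\in D_R\cap\Omega_t.
\end{equation}

If $V=H^1(\Omega)$, let $\tilde v=v(\cdot+Z)$. If $V=H^1_0(\Omega)$, extend $v$ by zero and let $\tilde v=v(\cdot-Z)$. Take $\zeta\in C_0^\infty(B(P,3R/2))$ with $\zeta\ge0$, $\zeta=1$ on $B(P,R)$ and $|\nabla\zeta|\lesssim1/R$. In both cases $\zeta(v-\tilde v)\in V$ and
\[
\|v-\tilde v\|_{L^2(D_{3R/2})}\le|Z|\,\|\nabla v\|_{L^2(D_{2R})}.
\]
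Testing with $\zeta(v-\tilde v)$ gives $\int_\Omega\zeta A^\e\nabla v\cdot\nabla(v-\tilde v)=O(\mathcal E)$. Write $a(u)=A^\e\nabla u\cdot\nabla u$. By the symmetry of $A$, twice the last integral is
\begin{equation}\label{eq.identity}
\int_\Omega\zeta\,a(v-\tilde v)+\int_\Omega\zeta\big(a(v)-a(\tilde v)\big)=O(\mathcal E).
\end{equation}
By periodicity, $a(\tilde v)$ is a translate of $a(v)$. We change variables in that term and use $|\zeta(\cdot\pm Z)-\zeta|\lesssim(|Z|/R)\one_{B(P,2R)}$.

In the Dirichlet case, this shows that the second integral in \eqref{eq.identity} is $O(\mathcal E)$. Hence so is the first, and $\tilde v=0$ on $D_R\cap\Omega_t$ by \eqref{eq.exit}. In the Neumann case, the second integral equals $\int_{\Omega\setminus(\Omega+Z)}\zeta\,a(v)+O(\mathcal E)$. The first is nonnegative, and $D_R\cap\Omega_t\subset\Omega\setminus(\Omega+Z)$ by \eqref{eq.exit}. In either case $\int_{D_R\cap\Omega_t}a(v)\lesssim\mathcal E$.
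\end{proof}

\subsection{The layer-to-layer estimate}
Let $\alpha\in(0,1/4]$ be the De Giorgi--Nash exponent in Proposition \ref{prop.DGN}.

\begin{proposition}\label{prop.layer}
If $F\in L^2(\Omega;\R^d)$ is supported in the cubes of $\W_s$, then for every $t$ and every $1\le p\le\infty$,
\begin{equation}\label{est.layer}
[TF]_{t,p}\lesssim\bigg\{\Big(\frac st\Big)^{\alpha}\Big(1+\frac\e t\Big)^{1/2}+\Big(\frac st\Big)^{1-\alpha}\Big(1+\frac\e s\Big)^{1/2}\bigg\}[F]_{s,p}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: $p=1$.} We show that
\begin{equation}\label{est.L1}
[TF]_{t,1}\lesssim(s/t)^\alpha(1+\e/t)^{1/2}[F]_{s,1}.
\end{equation}
By the triangle inequality we may assume that $F$ is supported in one cube $J\in\W_s$. Then $[F]_{s,1}=s^{d/2-1}\|F\|_{L^2}$. Let $P=P_J$ and $r=6\sqrt d\,s$, so that $J\subset B(P,r)$.

If $H\in L^2$ vanishes in $B(P,R)$ with $R>r$, then \eqref{est.DG1} gives
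\[
\|TH\|_{L^2(D_r(P))}\lesssim(s/R)^{d/2-1+\alpha}\|H\|_{L^2}.
\]
Since $\int TF\cdot H=\int F\cdot TH$, it follows that
\begin{equation}\label{est.offdiag}
\|TF\|_{L^2(\Omega\setminus B(P,R))}\lesssim(s/R)^{d/2-1+\alpha}\|F\|_{L^2}.
\end{equation}

Put $R_k=2^kr$ for $k\ge0$. Assign each $I\in\W_t$ to the least $k$ with $I\subset B(P,R_k)$, and let $E_k$ be the union of the cubes assigned to $k$. We consider only nonempty $E_k$. For these, $t\le R_k\lesssim\diam(\Omega)$ and $E_k\subset D_{R_k}(P)\cap\Omega_{6\sqrt d\,t}$, so $|E_k|\lesssim tR_k^{d-1}$. We claim that
\begin{equation}\label{est.annulus}
\|TF\|_{L^2(E_k)}\lesssim\Big(\frac{t+\e}{R_k}\Big)^{1/2}\Big(\frac s{R_k}\Big)^{d/2-1+\alpha}\|F\|_{L^2}.
\end{equation}

Let $E_k^*$ be the $R_k/8$-neighborhood of $E_k$ in $\Omega$. The distance to $P$ varies by at most a factor of $2$ on a Whitney cube, so $E_k^*$ misses $B(P,R_k/8)$ when $k\ge1$. By \eqref{est.offdiag}, or by the boundedness of $T$ when $k\le3$,
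\[
\|TF\|_{L^2(E_k^*)}\lesssim(s/R_k)^{d/2-1+\alpha}\|F\|_{L^2}.
\]
Fix a small $c=c(\Omega)>0$. If $6\sqrt d\,t\ge cR_k$, this already gives \eqref{est.annulus}. Otherwise, cover $E_k$ by boundedly many balls of radius $2cR_k\le r_0$ that are centered on $\partial\Omega$ and meet $E_k$. The doubled balls meet $\Omega$ inside $E_k^*$. They also miss $J$: for $k\ge3$ because $J\subset B(P,R_k/8)$, and for $k\le2$ because $4cR_k<s\le\dist(J,\partial\Omega)$. Lemma \ref{lem.rellich} therefore applies in each ball and gives \eqref{est.annulus}.

By the Cauchy--Schwarz inequality and \eqref{est.annulus},
\[
[TF]_{t,1}\le\sum_k\frac{|E_k|^{1/2}}{t}\|TF\|_{L^2(E_k)}
\lesssim\Big(1+\frac\e t\Big)^{1/2}[F]_{s,1}\sum_{k:\,R_k\ge t}\Big(\frac s{R_k}\Big)^\alpha.
\]
This proves \eqref{est.L1}.

\textbf{Step 2: $p=\infty$.} Let $I\in\W_t$ and $H=\one_I\,TF$. By self-adjointness, \eqref{est.holder}, and \eqref{est.L1} with $s$ and $t$ exchanged,
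\[
t^d(TF)_I^2=\int_\Omega F\cdot TH\le s[F]_{s,\infty}[TH]_{s,1}
\lesssim s[F]_{s,\infty}\Big(\frac ts\Big)^\alpha\Big(1+\frac\e s\Big)^{1/2}t^{d-1}(TF)_I.
\]
Hence $[TF]_{t,\infty}\lesssim(s/t)^{1-\alpha}(1+\e/s)^{1/2}[F]_{s,\infty}$.

\textbf{Step 3: $1<p<\infty$.} Rescale each cube to the unit cube. Then $[\,\cdot\,]_{t,p}$ is the $L^p$ norm on the finite set $\W_t$, with mass $t^{d-1}$ at each point, for functions with values in the Hilbert space $L^2([0,1]^d;\R^d)$. So \eqref{est.layer} follows from Steps 1 and 2 by the vector-valued Riesz--Thorin theorem \cite[Section 5.1]{BL76}.
\end{proof}

\section{Regularity and Neumann problems}\label{sec.RN}

We prove the comparison in a form that allows a source term and also controls the cubes smaller than $\e$. Both features are used in Section \ref{sec.D}.

\begin{proposition}\label{prop.comp}
Let $u_\e\in H^1(\Omega)$ and $u_0\in H^1(\Omega)\cap C^2(\Omega)$ satisfy $u_\e-u_0\in V$ and
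\begin{equation}\label{eq.same}
\int_\Omega A^\e\nabla u_\e\cdot\nabla\psi=\int_\Omega\widehat A\nabla u_0\cdot\nabla\psi\qquad\text{for all }\psi\in V.
\end{equation}
Put $G=|\nabla u_0|+\delta|\nabla^2u_0|$. Then for $1\le p\le\infty$,
\begin{equation}\label{est.comp}
\|\tN(\nabla u_\e)\|_p+\sum_{t\le2\e}\frac t\e\,[\nabla u_\e]_{t,p}\lesssim\|N(G)\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi_j$ and $\phi_j$ be the correctors and flux correctors in \eqref{eq.corrector}. Set
\[
\eta=\min\{1,(\delta/\e-1)_+\},\qquad b_j=\eta\,\partial_ju_0,\qquad U=u_0+\e\chi_j^\e b_j.
\]
The functions $b_j$ are Lipschitz and compactly supported in $\Omega$, so $U-u_\e\in V$. We have
\[
\nabla U=(1-\eta)\nabla u_0+(e_j+\nabla\chi_j)^\e b_j+\e\chi_j^\e\nabla b_j.
\]
Hence \eqref{eq.corrector} gives $A^\e\nabla U-\widehat A\nabla u_0=F+\nabla\cdot(\e b_j\phi_j^\e)$, where
\[
F=(1-\eta)(A^\e-\widehat A)\nabla u_0+\e(\chi_jA-\phi_j)^\e\nabla b_j.
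\]
The matrix $b_j\phi_j^\e$ is skew-symmetric and compactly supported in $\Omega$, so its divergence is orthogonal to $\nabla\psi$ for every $\psi\in H^1(\Omega)$. By \eqref{eq.same} and \eqref{def.T},
\[
\nabla u_\e=\nabla U-TF.
\]

The function $1-\eta$ vanishes for $\delta\ge2\e$. The functions $b_j$ vanish for $\delta\le\e$, and they satisfy $|b_j|\le G$ and $|\nabla b_j|\le2G/\delta$. A cube meeting $\{\delta\ge\e\}$ has side $\gtrsim\e$, so by periodicity the $L^2$ averages of $\chi_j^\e$, $(\nabla\chi_j)^\e$ and $\phi_j^\e$ over it are bounded. Consequently,
\[
(\nabla U)_I\lesssim\sup_IG\quad\text{and}\quad F_I\lesssim\frac{\e}{s+\e}\,\sup_IG\qquad\text{for }I\in\W_s.
\]
By Lemma \ref{lem.whitney}(i), the bound \eqref{est.comp} holds with $\nabla U$ in place of $\nabla u_\e$, and $[F]_{s,p}\lesssim\frac\e{s+\e}\|N(G)\|_p$.

Now split $F$ into its layers. The series converges in $L^2$, and $[\,\cdot\,]_{t,p}$ is a continuous seminorm on $L^2$, so we may sum \eqref{est.layer} over $s$. Since $0<\alpha\le1/4$,
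\[
\sum_s\frac{\e}{s+\e}\,s^\alpha\lesssim\e^\alpha,\qquad
\sum_s\frac{\e}{s+\e}\,s^{1-\alpha}\Big(1+\frac\e s\Big)^{1/2}\lesssim\e^{1-\alpha},
\]
and $\alpha+\frac12\le1-\alpha$. We obtain
\[
[TF]_{t,p}\lesssim\Big\{\Big(\frac\e t\Big)^\alpha+\Big(\frac\e t\Big)^{1-\alpha}\Big\}\|N(G)\|_p.
\]
The factor in braces has a bounded sum over $t\ge\e/\sqrt d$. After multiplication by $t/\e$, it has a bounded sum over $t\le2\e$. By Lemma \ref{lem.whitney}(ii), the bound \eqref{est.comp} therefore holds for $TF$ as well.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm.R}, \ref{thm.N} and \ref{thm.comp}}]
Let $u_0$ solve $\cL_0(u_0)=0$ with the same data as $u_\e$. For Dirichlet data, take $V=H^1_0(\Omega)$; both sides of \eqref{eq.same} vanish. For Neumann data $g$, take $V=H^1(\Omega)$; both sides equal $\langle g,\psi\rangle$. Since $\cL_0$ has constant coefficients,
\[
\delta(X)|\nabla^2u_0(X)|\lesssim\sup_{B(X,\delta(X)/2)}|\nabla u_0|.
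\]
Thus $\|N(G)\|_p\lesssim\|N(\nabla u_0)\|_p$, and \eqref{est.comp} gives Theorem \ref{thm.comp}. Theorems \ref{thm.R} and \ref{thm.N} follow from it and Theorem \ref{thm.const}.
\end{proof}

\section{Dirichlet problem}\label{sec.D}

Fix $\xi\in C_0^\infty(B(0,2))$ with $0\le\xi\le1$ and $\xi=1$ on $B(0,1)$. For a bounded measurable $k\ge0$ on $\partial\Omega$, define
\[
\bar k(X)=\e^{1-d}\int_{\partial\Omega}\xi\Big(\frac{X-P}\e\Big)k(P)\,d\sigma(P),\qquad X\in\R^d.
\]
Let $u[k]$ solve $\cL_\e(u[k])=0$ with $u[k]-\bar k\in H^1_0(\Omega)$. It is additive in $k$, and it is bounded and nonnegative by the maximum principle.

\begin{lemma}\label{lem.dual}
Let $p_0'<q<\infty$. For $Q\in\partial\Omega$ and $R\ge\e$,
\[
R^{-d}\int_{D_R(Q)}u[k]\lesssim R^{-(d-1)/q}\|k\|_q.
\]
\end{lemma}

\begin{proof}
It suffices to treat $R\le\diam(\Omega)$. Let $\mu=R^{-d}\xi((\cdot-Q)/R)$, and let $v_\e,v_0\in H^1_0(\Omega)$ solve $\cL_\e(v_\e)=\mu=\cL_0(v_0)$.

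Write $v_0=\Phi-z$, where $\Phi$ is the convolution of $\mu$ with the fundamental solution of $\cL_0$, and $\cL_0(z)=0$ with $z=\Phi$ on $\partial\Omega$. On the bounded set $\overline\Omega$,
\[
|\Phi|+|\nabla\Phi|+\delta|\nabla^2\Phi|\lesssim h:=(R+|\cdot-Q|)^{1-d}.
\]
If $X\in\Gamma(P)$, then $|P-Q|\le(1+\beta)|X-Q|$. So $N(h)\lesssim h$ on $\partial\Omega$. Since $1<q'<p_0$, Theorem \ref{thm.const} and interior estimates give $\|N(|\nabla z|+\delta|\nabla^2z|)\|_{q'}\lesssim\|h\|_{q'}$. Proposition \ref{prop.comp}, applied to $v_\e$ and $v_0$, now yields
\begin{equation}\label{est.ve}
\sum_{t\le2\e}\frac t\e\,[\nabla v_\e]_{t,q'}\lesssim\|h\|_{q'}\lesssim R^{-(d-1)/q}.
\end{equation}

Test the equation of $v_\e$ with $u[k]-\bar k$, and the equation of $u[k]$ with $v_\e$. This gives
\[
R^{-d}\int_{D_R(Q)}u[k]\le\int_\Omega\mu\,u[k]=\int_\Omega\mu\bar k-\int_\Omega A^\e\nabla v_\e\cdot\nabla\bar k.
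\]
By Fubini's theorem and H\"older's inequality, the first term on the right is at most
\[
C\e R^{-d}\int_{\Delta_{4R}(Q)}k\,d\sigma\lesssim R^{-(d-1)/q}\|k\|_q.
\]
For the second, note that $\bar k$ vanishes where $\delta\ge2\e$ and that $N(\e\nabla\bar k)\lesssim\M k$. Thus $[\nabla\bar k]_{t,q}=0$ for $t>2\e$. For all $t$, Lemma \ref{lem.whitney}(i) and the maximal theorem give $[\nabla\bar k]_{t,q}\lesssim\e^{-1}\|k\|_q$. The required bound follows from \eqref{est.holder} and \eqref{est.ve}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.D}}]
Choose $q\in(p_0',p)$ and put $k=S_\e(f)$. Since $k\ge|f(P)|$ on $\Delta_\e(P)$, we have $|f|\lesssim\bar k$ on $\partial\Omega$. Hence $|u_\e|\lesssim u[k]$ in $\Omega$. Fix $Q\in\partial\Omega$ and let
\[
m=\sup_{R\ge\e}R^{-d}\int_{D_R(Q)}u[k]<\infty.
\]
If $X\in\Gamma(Q)$, then $B(X,\delta(X))\subset D_{(1+\beta)\delta(X)}(Q)$. So \eqref{est.DG3} gives $N_\e(u_\e)(Q)\lesssim m$.

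Let $R\ge\e$ and $K\ge2$, and split $k=k_1+k_2$ with $k_1=k\one_{\Delta_{3KR}(Q)}$. Then $u[k_2]$ vanishes on $\Delta_{KR}(Q)$, and $0\le u[k_2]\le u[k]$. Apply Lemma \ref{lem.dual} to $k_1$, and \eqref{est.DG2} with radii $R$ and $KR$ to $u[k_2]$. We get
\[
R^{-d}\int_{D_R(Q)}u[k]\le CK^{(d-1)/q}\big(\M(k^q)(Q)\big)^{1/q}+CK^{-\alpha}m,
\]
with $C$ independent of $K$. Fix $K$ with $CK^{-\alpha}\le1/2$, take the supremum over $R$, and absorb the last term. This proves
\[
N_\e(u_\e)\lesssim\big(\M(S_\e(f)^q)\big)^{1/q}\qquad\text{on }\partial\Omega.
\]
The theorem follows because $\M$ is bounded on $L^{p/q}(\partial\Omega)$.
\end{proof}

\appendix

\section{Classical results used in the proof}\label{app}

\subsection{Correctors}
For $1\le j\le d$ there are a periodic function $\chi_j$ and a periodic skew-symmetric matrix field $\phi_j=(\phi_{j,ik})$, with $H^1([0,1]^d)$ norms at most $C(d,\Lambda)$, such that
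\begin{equation}\label{eq.corrector}
A(e_j+\nabla\chi_j)-\widehat Ae_j=\nabla\cdot\phi_j,\qquad(\nabla\cdot\phi_j)_i=\partial_k\phi_{j,ik}.
\end{equation}
The homogenized matrix $\widehat A$ is constant and symmetric, and it satisfies \eqref{ellipticity}. See \cite[Chapters 2 and 3]{S18}.

\subsection{De Giorgi--Nash--Moser estimates}
These do not use periodicity.

\begin{proposition}\label{prop.DGN}
There is $\alpha=\alpha(d,\Lambda,\Omega)\in(0,1/4]$ such that the following hold for $P\in\partial\Omega$ and $0<r<R$. If $v$ is a null solution in $B(P,R)$, for either choice of $V$, then
\begin{equation}\label{est.DG1}
\int_{D_r(P)}|\nabla v|^2\lesssim\Big(\frac rR\Big)^{d-2+2\alpha}\int_{D_R(P)}|\nabla v|^2.
\end{equation}
If $u\in H^1(\Omega)$ is nonnegative and $\cL_\e(u)=0$ in $\Omega$, then
\begin{equation}\label{est.DG3}
u(X)\lesssim\fint_{B(X,\delta(X))}u\qquad\text{for }X\in\Omega.
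\end{equation}
If in addition $u=0$ on $\Delta_R(P)$, then
\begin{equation}\label{est.DG2}
r^{-d}\int_{D_r(P)}u\lesssim\Big(\frac rR\Big)^\alpha R^{-d}\int_{D_R(P)}u.
\end{equation}
\end{proposition}

For $R\le r_0$, flatten the boundary and reflect, oddly for the Dirichlet condition and evenly for the Neumann condition. The statements are then the interior $L^\infty$ and H\"older estimates \cite[Chapter 8]{GT}, combined in \eqref{est.DG1} with the Caccioppoli and Poincar\'e inequalities; see also \cite{KP93}. The range $r_0<R\le\diam(\Omega)$ follows by enlarging the constants. For $R>\diam(\Omega)$, the hypotheses of \eqref{est.DG1} and \eqref{est.DG2} force $\nabla v=0$ and $u=0$.

\subsection{Constant coefficients in Lipschitz and $C^1$ domains}

\begin{theorem}\label{thm.const}
Let $\Omega$ be a bounded Lipschitz domain. There is $p_0=p_0(d,\Lambda,\Omega)\in(2,\infty]$, with $p_0=\infty$ if $\Omega$ is $C^1$, such that the following holds for $1<p<p_0$. Let $u_0\in H^1(\Omega)$ solve $\cL_0(u_0)=0$. If $u_0$ has trace $f\in H^1(\partial\Omega)$, then
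\[
\|N(\nabla u_0)\|_p\lesssim\|f\|_{W^{1,p}(\partial\Omega)}.
\]
If $n\cdot\widehat A\nabla u_0=g\in L^2(\partial\Omega)$, then $\|N(\nabla u_0)\|_p\lesssim\|g\|_p$.
\end{theorem}

A linear change of variables, from a compact family determined by $d$ and $\Lambda$, reduces $\cL_0$ to the Laplacian. The result is then due to Jerison and Kenig \cite{JK81}, Verchota \cite{V84}, and Dahlberg and Kenig \cite{DK87} in Lipschitz domains, and to Fabes, Jodeit and Rivi\`ere \cite{FJR78} in $C^1$ domains. See \cite{K94} for an account, and \cite{M97,HMT10} for more general domains. This theorem is the only place where the $C^1$ hypothesis enters.

\begin{thebibliography}{99}

\bibitem{AL87} M. Avellaneda and F. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BM16} A. Barton and S. Mayboroda, \emph{Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. 243 (2016), no. 1149.

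\bibitem{BMP26} A. Barton, S. Mayboroda and A. Pacati, \emph{The Poisson problem in domains with Ahlfors regular boundary}, arXiv:2603.22067.

\bibitem{BL76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{DK87} B. Dahlberg and C. Kenig, \emph{Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains}, Ann. of Math. 125 (1987), 437--465.

\bibitem{FJR78} E. Fabes, M. Jodeit and N. Rivi\`ere, \emph{Potential techniques for boundary value problems on $C^1$-domains}, Acta Math. 141 (1978), 165--186.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HMT10} S. Hofmann, M. Mitrea and M. Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010), 2567--2865.

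\bibitem{JK81} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{K94} C. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conf. Ser. in Math. 83, Amer. Math. Soc., 1994.

\bibitem{KLS13} C. Kenig, F. Lin and Z. Shen, \emph{Homogenization of elliptic systems with Neumann boundary conditions}, J. Amer. Math. Soc. 26 (2013), 901--937.

\bibitem{KP93} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. 113 (1993), 447--509.

\bibitem{KS11} C. Kenig and Z. Shen, \emph{Homogenization of elliptic boundary value problems in Lipschitz domains}, Math. Ann. 350 (2011), 867--917.

\bibitem{KS11b} C. Kenig and Z. Shen, \emph{Layer potential methods for elliptic homogenization problems}, Comm. Pure Appl. Math. 64 (2011), 1--44.

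\bibitem{M97} D. Mitrea, \emph{The method of layer potentials for non-smooth domains with arbitrary topology}, Integral Equations Operator Theory 29 (1997), 320--338.

\bibitem{Sa98} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{S17} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.

\bibitem{S18} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.

\bibitem{SZ26} Z. Shen and J. Zhuge, \emph{Large-scale harmonic measures and nontangential maximal functions in periodic homogenization}, arXiv:2603.21902.

\bibitem{Su13} T. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika 59 (2013), 463--476.

\bibitem{V84} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

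\end{thebibliography}

\end{document}
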